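# Hoeffding's comparison for size-biased permutations with arbitrary weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** The first $k$ terms of a size-biased permutation form a weighted sample without replacement. We compare it with the sample of $k$ independent draws that has the same expected counts. For all weights and all values, the sample sum without replacement has the smaller Laplace transform and the smaller variance. Matrix Chernoff and Bernstein bounds hold with the constants of the independent case. The comparison extends to all even convex functions of the centered sample after a dilation by a universal constant, and some dilation is necessary. The results hold for the size-biased greedy basis of any matroid, and hence for random minimum spanning trees. Neither model is negatively correlated. The proofs rest on a representation by adaptive draws whose accumulated drawing probabilities have the same conditional mean, whatever the outcome.

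**Keywords:** convex order; Horvitz–Thompson estimator; matrix concentration; minimum spanning tree; size-biased permutation; successive sampling

## 1. Introduction

Fix positive weights $x(1),\dots,x(n)$. Draw the indices one at a time, choosing among those that remain with probability proportional to weight:
$$
\mathbb P(\sigma_l=i\mid\sigma_1,\dots,\sigma_{l-1})=\frac{x(i)}{\sum_{j\notin\{\sigma_1,\dots,\sigma_{l-1}\}}x(j)},\qquad i\notin\{\sigma_1,\dots,\sigma_{l-1}\}. \tag{1}
$$
The resulting order is the *size-biased permutation*, and $B=\{\sigma_1,\dots,\sigma_k\}$ is the *successive sample* of size $k$. Its inclusion probabilities are $\pi(i)=\mathbb P(i\in B)$. Given values $v(i)$, one wants to control the sum $v(B)=\sum_{i\in B}v(i)$.

This problem arises in surveys, species sampling and oil exploration. Rosén [24] and Gordon [10] proved limit theorems under regularity conditions on the weights. Pitman and Tran [22] studied i.i.d. weights, and gave a Glivenko–Cantelli theorem for weights whose empirical distribution converges.

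For equal weights there is an exact theory. Hoeffding [14] showed that sampling without replacement is dominated in convex order by sampling with replacement, so that bounds for independent sums transfer at once. Ben-Hamou, Peres and Salez [5] asked whether such a comparison holds for unequal weights. They obtained a one-sided comparison, with a sum of possibly larger mean, when the values are ordered like the weights. For general values they obtained a sub-Gaussian bound in terms of the range of $v$.

At the level of variances, the comparison of unequal probability designs with and without replacement goes back to Narain [20]. It has been settled for Sampford's design [8] and for conditional Poisson sampling [23], and Gabler [9] gave a general sufficient condition. To our knowledge it has remained open for successive sampling with general $k$. One obstacle is that two inclusion events can be positively correlated, as Alexander [1] showed.

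This paper proves the comparison with no assumption on the weights or the values. Let $J_1,\dots,J_k$ be independent with law $q=\pi/k$. This is the only law for which the two sample sums have equal means for all $v$. Our main result, Theorem 7, gives
$$
\mathbb E\,e^{v(B)}\le \mathbb E\,e^{v(J_1)+\cdots+v(J_k)}\qquad\text{for all }v\in\mathbb R^n, \tag{2}
$$
together with its matrix version. The variances are ordered in the same way, which answers the survey sampling question. If $N$ is the vector of counts of $J_1,\dots,J_k$, Theorem 15 gives a universal constant $C$ such that
$$
\mathbb E\,\varphi(\mathbf 1_B-\pi)\le\mathbb E\,\varphi\big(C(N-\pi)\big)\qquad\text{for all even convex }\varphi:\mathbb R^n\to\mathbb R. \tag{3}
$$
One cannot take $C=1$. Both inequalities also hold when $B$ is the minimum spanning tree of any finite connected graph with i.i.d. continuous edge lengths.

### 1.1. Organization

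Section 2 computes the effect of one draw on the inclusion probabilities. Section 3 turns this computation into a representation of the sample and a Poisson coupling. Section 4 proves the exact comparisons and shows how far they extend. Section 5 proves (3) and discusses related work.

### 1.2. Notation

Write $[n]=\{1,\dots,n\}$. For $a,b\in\mathbb R^n$ and $A\subset[n]$, put $a\cdot b=\sum_i a(i)b(i)$ and $a(A)=a\cdot\mathbf 1_A$. Expressions such as $a^2$, $|a|$ and $e^a$ are taken coordinatewise, and $\delta_i$ is the $i$th unit vector. The law of a size-biased pick from $A$ is $x_A=x\mathbf 1_A/x(A)$. The semidefinite order is written $\preceq$. The letter $L$ denotes a universal constant that may change from line to line.

## 2. Markov property and layers

We work with a matroid on $[n]$ of rank $k\ge1$, without loops and with closure operator $\operatorname{cl}$; see [21]. A *flat* is a set equal to its closure. For a flat $F$ and $i\notin F$, the flat $F\vee i=\operatorname{cl}(F\cup\{i\})$ has rank one more than $F$, and
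$$
F\vee j=F\vee i\qquad\text{for all }j\in(F\vee i)\setminus F. \tag{4}
$$
A reader interested only in successive sampling can take the *uniform matroid*, where $\operatorname{cl}(A)=A$ if $|A|<k$ and $\operatorname{cl}(A)=[n]$ otherwise.

**Definition 1.** Let $P_e$ be the set of indices preceding $e$ in the order (1). For a flat $F$, put
$$
B_F=\{e:\ e\notin\operatorname{cl}(F\cup P_e)\},\qquad \pi^F=\mathbb E\,\mathbf 1_{B_F}.
$$
The *size-biased basis* is $B=B_\emptyset$. Put $\pi=\pi^\emptyset$ and $q=\pi/k$. Let $J_1,\dots,J_k$ be i.i.d. with law $q$, and let $N=\sum_l\delta_{J_l}$.

Note that $|B_F|=k-\operatorname{rank}F$. For the uniform matroid, $B$ is the successive sample.

The order (1) can be generated by ranking the ratios $\varepsilon(i)/x(i)$ increasingly, where the $\varepsilon(i)$ are i.i.d. standard exponentials [10, 22]. For the matroid of a connected graph, $B$ is therefore the tree that Kruskal's algorithm builds from independent exponential edge lengths with rates $x(i)$. Equal rates give the minimum spanning tree for i.i.d. continuous lengths. Unless stated otherwise, all results below concern an arbitrary matroid and arbitrary weights.

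List $B_F$ in order of appearance as $i_1,\dots,i_r$, and put $G_0=F$ and $G_j=G_{j-1}\vee i_j$. We call the sets $G_j\setminus G_{j-1}$ *layers*. They form a random partition $\mathcal P_F$ of $F^c$. Write $\mathcal P_F(i)$ for the layer containing $i$.

**Lemma 2.** *Each possible list $(i_1,\dots,i_r)$ has probability*
$$
\prod_{j=1}^r\frac{x(i_j)}{x(G_{j-1}^c)}. \tag{5}
$$
*Given $G_0,\dots,G_r$, the element $i_j$ is a size-biased pick from $G_j\setminus G_{j-1}$.*

*Proof.* When $i_{j-1}$ has just been drawn, all indices drawn so far lie in $G_{j-1}$. The element $i_j$ is the next draw outside $G_{j-1}$. Whenever that draw occurs, (1) gives it the law $x_{G_{j-1}^c}$. This proves (5).

By (4), the lists that produce a given chain of flats are exactly those with $i_j\in G_j\setminus G_{j-1}$ for all $j$. The denominators in (5) depend only on the chain, and the second claim follows. ∎

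For $F=\emptyset$, denote the list by $I_1,\dots,I_k$ and the flats by $F_0=\emptyset,F_1,\dots,F_k=[n]$. By (5), given $I_1,\dots,I_l$, the rest of $B$ is distributed as $B_{F_l}$. This is the size-biased basis of the matroid contracted by $F_l$.

**Lemma 3.** *Let $F$ be a flat and $i\notin F$. Then $B_{F\vee i}$ is obtained from $B_F$ by deleting its unique element in the layer $\mathcal P_F(i)$. Consequently,*
$$
\pi^F-\pi^{F\vee i}=\mathbb E\,x_{\mathcal P_F(i)}. \tag{6}
$$

*Proof.* Definition 1 gives $B_{F\vee i}\subset B_F$, and the two sizes differ by one. Suppose $i\in G_j\setminus G_{j-1}$. Since $G_{j-1}=\operatorname{cl}(F\cup P_{i_j})$, property (4) gives
$$
i_j\in G_{j-1}\vee i=\operatorname{cl}(F\cup\{i\}\cup P_{i_j}).
$$
So $i_j$ is the deleted element. Take expectations, conditioning first on the chain and using Lemma 2. ∎

## 3. Size-biased permutation as adaptive sampling

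The obvious way to generate $I_l$ is to draw it from $x_{F_{l-1}^c}$. The sum of these $k$ laws has mean $\pi$, but it is correlated with the sample. We remove the correlation by making each draw in two stages. First choose a layer of an independent rehearsal of the remaining draws, and then choose an index within that layer.

**Theorem 4.** *One can construct $I_1,\dots,I_k$ together with random probability vectors $\mu_1,\dots,\mu_k$ such that $\mu_l$ vanishes on $F_{l-1}$ and*
$$
\mathbb P(I_l=i\mid\mu_1,I_1,\dots,\mu_{l-1},I_{l-1},\mu_l)=\mu_l(i), \tag{7}
$$
$$
\mathbb E(\mu_l\mid I_1,\dots,I_k)=\pi^{F_{l-1}}-\pi^{F_l}. \tag{8}
$$
*In particular,*
$$
\mathbb E(\mu_1+\cdots+\mu_k\mid B)=\pi. \tag{9}
$$

*Proof.* At step $l$, given everything constructed so far, draw two independent objects:

- an index $I_l$ with law $x_{F_{l-1}^c}$;
- a partition $\mathcal Q_l$ with the law of $\mathcal P_F$ for $F=F_{l-1}$.

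Let $C_l$ be the block of $\mathcal Q_l$ containing $I_l$, and put $\mu_l=x_{C_l}$. By (5), the sequence $(I_l)$ has the required law.

Given the past and $\mathcal Q_l$, the index $I_l$ is a size-biased pick from $F_{l-1}^c$. Given also the block in which it falls, it is a size-biased pick from that block. This proves (7).

The transitions of $(I_l)$ do not use the partitions. Hence, given all of $I_1,\dots,I_k$, the partition $\mathcal Q_l$ still has the law of $\mathcal P_F$ for $F=F_{l-1}$. Now (6) with $i=I_l$ gives (8). The sum over $l$ telescopes to $\pi^\emptyset-\pi^{[n]}=\pi$. ∎

**Example 5.** Draw two of three equally weighted items, and suppose $I_1=1$. Then $\mu_1$ is equally likely to be uniform on $\{1\}$, on $\{1,2\}$ or on $\{1,3\}$, while $\mu_2$ is uniform on $\{2,3\}$. The conditional mean of $\mu_1+\mu_2$ is $(2/3,2/3,2/3)$. The obvious scheme gives $(1/3,5/6,5/6)$ instead.

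### 3.1. A Poisson coupling

Adaptive draws can be read off independent Poisson processes by a time change, an idea that goes back to Meyer [19]. Combined with (9), it gives the following.

**Proposition 6.**

*(a) One can couple $B$ with i.i.d. standard exponentials $\xi(1),\dots,\xi(n)$ so that $\mathbf 1_B-\pi=\mathbb E(1-\xi\mid B)$.*

*(b) One can couple $B$ with $N$ so that $\mathbf 1_B\le6\,\mathbb E(N\mid B)$ coordinatewise.*

*Proof.* Let $\Pi_1,\dots,\Pi_n$ be independent rate one Poisson processes on $(0,\infty)$, with first points $\xi(i)$. Give each index a clock $\Lambda(i)$, initially zero.

At step $l$, use independent randomness to draw $\mu_l$ from its conditional law given the earlier pairs $(\mu_j,I_j)$ in Theorem 4. Advance each clock $\Lambda(i)$ at speed $\mu_l(i)$, until some clock reaches a new point of its own process. Let $I_l$ be the index of that clock and $D_l$ the duration of the step.

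By lack of memory, given the past and $\mu_l$, the variables $D_l$ and $I_l$ are independent, $D_l$ is standard exponential, and $I_l$ has law $\mu_l$. The parts of the $\Pi_i$ beyond the clocks are again independent rate one Poisson processes, independent of the history.

Thus $(\mu_l,I_l)_{l\le k}$ has the law in Theorem 4 and is independent of $(D_l)_{l\le k}$. The final readings are $\Lambda=\sum_lD_l\mu_l$, so (9) gives
$$
\mathbb E(\Lambda\mid B)=\pi. \tag{10}
$$
A clock never moves after its index is drawn, so $\xi(i)=\Lambda(i)$ for $i\in B$. For $i\notin B$, the overshoot $\xi(i)-\Lambda(i)$ is conditionally standard exponential. This proves (a).

For (b), collect the points of each $\Pi_i$ in $(0,2\pi(i)]$, and label them by $i$. Let $K$ be their total number. List the labels in uniformly random order, and continue the list with independent draws from $q$. Given $K$, the list is i.i.d. with law $q$. Let $N$ count its first $k$ entries.

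Let $K'$ be the total number of points of the $\Pi_i$ in the respective intervals $(\Lambda(i),\Lambda(i)+2\pi(i)]$. Then $K\le k+K'$, and $K'$ is independent of $(B,\Lambda)$ with mean $2k$.

If $i\in B$ and $\Lambda(i)\le2\pi(i)$, the point $\xi(i)$ is collected. Given $(B,\Lambda)$, it is then among the first $k$ entries with probability at least
$$
\mathbb E\,\frac{k}{k+K'}\ge\frac13 .
$$
Finally, (10) and Markov's inequality give $\mathbb P(\Lambda(i)\le2\pi(i)\mid B)\ge1/2$. ∎

## 4. Exact comparison with sampling with replacement

We need three standard facts about Hermitian matrices, all of which can be found in [27]. The map $\operatorname{tr}\exp$ is convex and increasing for $\preceq$. The logarithm is operator concave. For fixed $H$ and random $A$, Lieb's concavity theorem gives
$$
\mathbb E\operatorname{tr}\exp(H+A)\le\operatorname{tr}\exp(H+\log\mathbb E\,e^A); \tag{11}
$$
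see [27, Corollary 3.3]. For scalars, (11) is an identity.

**Theorem 7.** *For all Hermitian $d\times d$ matrices $H,A_1,\dots,A_n$,*
$$
\mathbb E\operatorname{tr}\exp\Big(H+\sum_{i\in B}A_i\Big)\le\operatorname{tr}\exp\Big(H+k\log\sum_iq(i)e^{A_i}\Big). \tag{12}
$$
*In particular, (2) holds. Equivalently, for all $z\in(0,\infty)^n$,*
$$
\mathbb E\prod_{i\in B}z(i)\le\Big(\frac1k\sum_i\pi(i)z(i)\Big)^k. \tag{13}
$$

*Proof.* With $\mu_l$ as in Theorem 4, put
$$
R_l=\log\sum_i\mu_l(i)e^{A_i},\qquad R=k\log\sum_iq(i)e^{A_i},
$$
$$
V_l=\operatorname{tr}\exp\Big(H+R+\sum_{j\le l}(A_{I_j}-R_j)\Big).
$$
Condition as in (7) and apply (11) to $A_{I_l}$. This gives $\mathbb EV_l\le\mathbb EV_{l-1}$, so $\mathbb EV_k\le\operatorname{tr}\exp(H+R)$.

Operator concavity and (9) give
$$
\mathbb E\Big(\sum_lR_l\,\Big|\,B\Big)\preceq k\log\Big(\sum_i\frac1k\,\mathbb E\Big(\sum_l\mu_l(i)\,\Big|\,B\Big)e^{A_i}\Big)=R.
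$$
By Jensen's inequality and monotonicity of $\operatorname{tr}\exp$,
$$
\mathbb E(V_k\mid B)\ge\operatorname{tr}\exp\Big(H+\sum_{i\in B}A_i\Big).
$$
Taking expectations proves (12). For (13), take $d=1$, $H=0$ and $A_i=\log z(i)$. ∎

Every tail bound for $v\cdot N$ that is derived from its Laplace transform therefore holds for $v(B)$. This covers both tails in the inequalities of Chernoff, Hoeffding, Bennett and Bernstein.

For $H=0$, the right side of (12) is the quantity from which Tropp [27] derives the matrix Chernoff and Bernstein bounds for $\sum_lA_{J_l}$. These bounds transfer unchanged. For instance, suppose $0\preceq A_i\preceq I$, and let $m$ be the least eigenvalue of $\sum_i\pi(i)A_i$. Then for $0<\eta<1$,
$$
\mathbb P\Big(\lambda_{\min}\Big(\sum_{i\in B}A_i\Big)\le(1-\eta)m\Big)\le d\Big(\frac{e^{-\eta}}{(1-\eta)^{1-\eta}}\Big)^m .
$$

### 4.1. Variances and the Horvitz–Thompson estimator

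**Corollary 8.** *For all $v\in\mathbb R^n$,*
$$
\operatorname{Var}v(B)\le\operatorname{Var}(v\cdot N)=\pi\cdot v^2-\frac{(\pi\cdot v)^2}{k}.
$$
*For successive sampling with $k\ge2$, the inequality is strict unless $v$ is constant.*

*Proof.* Subtract a constant from $v$ so that $\pi\cdot v=0$. By (9), $v(B)$ is the conditional mean, given $B$, of $\sum_l(v(I_l)-\mu_l\cdot v)$. By (7), the summands are martingale differences. Hence
$$
\operatorname{Var}v(B)\le\sum_l\mathbb E\big(\mu_l\cdot v^2-(\mu_l\cdot v)^2\big)=\pi\cdot v^2-\sum_l\mathbb E(\mu_l\cdot v)^2 .
$$
For the uniform matroid with $k\ge2$, the first layer is a singleton. So $\mathbb P(\mu_1=\delta_i)>0$ for every $i$, and the last sum is positive unless $v=0$. ∎

To estimate a population total $\sum_iy(i)$, take $v=y/\pi$. Then $v(B)$ is the Horvitz–Thompson estimator, and $v\cdot N$ is the Hansen–Hurwitz estimator for sampling with replacement. The first is thus always at least as efficient as the second.

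The next lemma, a standard application of convex duality, shows that this applies to every design with replacement that satisfies $0<kq(i)<1$ for all $i$.

**Lemma 9.** *Every $a\in(0,1)^n$ with sum $k$ is the vector of inclusion probabilities of a successive sample of size $k$.*

*Proof.* Put
$$
\Phi(\theta)=\mathbb E\max_{|S|=k}\sum_{i\in S}\big(\theta(i)-\log\varepsilon(i)\big).
$$
The maximizer is almost surely unique, and it is the successive sample for $x=e^\theta$. So $\nabla\Phi(\theta)=\pi$.

The function $\Phi(\theta)-a\cdot\theta$ is unchanged when a constant is added to $\theta$. It differs by a bounded amount from $\max_S\theta(S)-a\cdot\theta$. Since $a$ lies in the relative interior of the convex hull of the $\mathbf 1_S$, it tends to infinity as $|\theta|\to\infty$ in the hyperplane $\sum_i\theta(i)=0$. It therefore has a minimizer, and there $\pi=a$. ∎

### 4.2. Bounded values

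For bounded values there is an exact comparison in the full convex order.

**Theorem 10.** *Let $v\in[0,1]^n$ and $m=\pi\cdot v$. For every convex $\varphi:\mathbb R\to\mathbb R$,*
$$
\mathbb E\,\varphi(v(B))\le\mathbb E\,\varphi(\operatorname{Bin}(k,m/k)).
$$
*In particular, $|B\cap A|$ is dominated by $N(A)$ in convex order, for every $A\subset[n]$.*

*Proof.* We use induction on $k$. The case $k=1$ follows from convexity. Let $r=k-1\ge1$, and for $a\in\{0,1\}$ and $0\le u\le r$ put
$$
g_a(u)=\mathbb E\,\varphi(a+\operatorname{Bin}(r,u/r)).
$$
With $\Delta\varphi(j)=\varphi(j+1)-\varphi(j)$, we have
$$
g_a'(u)=\mathbb E\,\Delta\varphi(a+\operatorname{Bin}(r-1,u/r)),
$$
which is nondecreasing in $u$. Extend $g_a$ to a convex function on $\mathbb R$ by its tangent lines at $0$ and $r$.

Put $y=\mu_1\cdot v\in[0,1]$. By (8), the conditional mean of $v(B)-v(I_1)$ given $I_1$ is $m_1=m-\mathbb E(y\mid I_1)$. Apply the induction hypothesis to the contracted matroid, then convexity of $\varphi$, and then Jensen's inequality for $g_a$:
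$$
\begin{aligned}
\mathbb E\,\varphi(v(B))&\le\mathbb E\big[v(I_1)g_1(m_1)+(1-v(I_1))g_0(m_1)\big]\\
&\le\mathbb E\big[v(I_1)g_1(m-y)+(1-v(I_1))g_0(m-y)\big].
\end{aligned}
$$
By (7), we may replace $v(I_1)$ by $y$ in the last line. It remains to show, for each fixed $y\in[0,1]$ and $u=m-y$, that
$$
y\,g_1(u)+(1-y)\,g_0(u)\le\mathbb E\,\varphi(\operatorname{Bin}(k,m/k)). \tag{14}
$$
For affine $\varphi$ this is an equality, so we may subtract any affine function from $\varphi$. There are three cases.

- If $0\le u\le r$, the left side is the expectation of $\varphi$ at a sum of $k$ independent Bernoulli variables with total mean $m$. Then (14) is Hoeffding's theorem [13, Theorem 3].
- If $u<0$, arrange that $\varphi(0)=\varphi(1)=0$. Then $\varphi\ge0$ on the integers, while $g_0(u)=0$ and $g_1(u)=u\varphi(2)\le0$.
- If $u>r$, arrange that $\varphi(r)=\varphi(r+1)=0$. Again $\varphi\ge0$ on the integers, while $g_1(u)=0$ and $g_0(u)=-(u-r)\varphi(r-1)\le0$. ∎

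For equal weights, Serfling [25] obtained a sub-Gaussian variance factor of order $\min(k,n-k)$. For $v\in[0,1]^n$ and $\alpha=\min x/\max x<1$, the factor in [5] is
$$
\min\Big(4k,\ \frac{1+4\alpha}{\alpha(1-\alpha)}\,n\,(1-k/n)^\alpha\Big).
$$
In fact Serfling's order holds for all weights.

**Proposition 11.** *Let $k<n$, $v\in[0,1]^n$ and $w=\min(k/4,\,2(n-k))$. Then for $t>0$,*
$$
\mathbb P(|v(B)-\pi\cdot v|\ge t)\le2e^{-t^2/(2w)}.
$$

*Proof.* The factor $k/4$ follows from (2) and Hoeffding's lemma.

For the other factor we use the entropy method, as in [5], but applied to the independent variables $\varepsilon(i)$. Put $Z=v(B)$ and $Z_i=v(i)+v(B_{\operatorname{cl}\{i\}})$. Then $Z_i$ does not depend on $\varepsilon(i)$. By Lemma 3, $|Z-Z_i|\le1$, and $Z=Z_i$ when $i\in B$.

Let $\psi(u)=e^u-1-u$, so that $\psi(u)\le u^2$ for $|u|\le1$. For $|\lambda|\le1$, the modified logarithmic Sobolev inequality [6, Theorem 6.6] gives
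$$
\operatorname{Ent}(e^{\lambda Z})\le\sum_i\mathbb E\big[e^{\lambda Z}\psi(-\lambda(Z-Z_i))\big]\le(n-k)\lambda^2\,\mathbb Ee^{\lambda Z}.
$$
Herbst's argument yields $\log\mathbb Ee^{\lambda(Z-\mathbb EZ)}\le(n-k)\lambda^2$ for $|\lambda|\le1$. The same bound holds for $|\lambda|>1$, because $Z=v([n])-v(B^c)$ implies $|Z-\mathbb EZ|\le n-k$. Chernoff's bound finishes the proof. ∎

### 4.3. Limits of the exact comparison

Hoeffding's theorem for all convex functions and all values does not survive unequal weights.

**Example 12.** Take a successive sample of size $2$ with $x=(1,\eta,\eta)$ and $v=(0,1,-1)$. As $\eta\to0$, the sum $v(B)$ converges in law to a random sign, and $q\to(1/2,1/4,1/4)$. Thus $\mathbb E|v(B)|\to1$, while $\mathbb E|v\cdot N|\to3/4$. In particular, the constant in (3) is at least $4/3$.

The functions for which the exact comparison always holds can be identified. They are the ones supplied by (2).

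**Proposition 13.** *Let $\varphi\in C^2(\mathbb R)$. The inequality $\mathbb E\varphi(v(B))\le\mathbb E\varphi(v\cdot N)$ holds for all matroids, weights and values if and only if*
$$
\varphi''(u)=\int e^{su}\rho(ds)
$$
*for some nonnegative measure $\rho$ on $\mathbb R$.*

*Proof.* If $\varphi''$ has this form, then $\varphi$ differs by an affine function from $\int s^{-2}(e^{su}-1-su)\,\rho(ds)$, with the integrand read as $u^2/2$ at $s=0$. The inequality follows from (2) and Corollary 8.

Conversely, consider the graph made of two bundles of parallel edges in series. The tree takes one edge from each bundle, independently. So $v(B)$ is a sum of two independent variables, whose laws $\alpha$ and $\beta$ can be any finitely supported laws. Meanwhile $v\cdot N$ is a sum of two independent variables with law $(\alpha+\beta)/2$. With $\gamma=\alpha-\beta$, the inequality reads
$$
\iint\varphi(s+t)\,\gamma(ds)\,\gamma(dt)\ge0 .
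$$
By scaling, this holds for all finitely supported signed measures $\gamma$ of total mass zero.

Take $\gamma=h^{-1}\sum_ac_a(\delta_{s_a+h}-\delta_{s_a})$ and let $h\to0$. This shows that the kernel $\varphi''(s+t)$ is positive semidefinite. By Widder's theorem [29], a continuous function with this property is the bilateral Laplace transform of a nonnegative measure. ∎

## 5. Comparison for even convex functions

We now prove (3). It combines Theorem 7 and Proposition 6 with a decomposition theorem for random series. That theorem builds on the work of Bednorz and Latała [3] and Bednorz and Martynek [4].

For a finite set $T$ with a pseudometric $d$, let
$$
\gamma_\alpha(T,d)=\inf\max_{t\in T}\sum_{j\ge0}2^{j/\alpha}\operatorname{diam}\mathcal A_j(t).
$$
The infimum is over refining sequences of partitions $\mathcal A_j$ of $T$ with $|\mathcal A_0|=1$ and $|\mathcal A_j|\le2^{2^j}$, and $\mathcal A_j(t)$ is the block containing $t$.

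**Theorem 14 (Talagrand [26], Theorems 4.5.13 and 11.10.3).** *Let $T$ be finite.*

*(a) Suppose a centered process $(W_t)_{t\in T}$ and two pseudometrics $d_2,d_\infty$ satisfy*
$$
\mathbb P(|W_s-W_t|\ge u)\le2\exp\Big(-\frac14\min\Big(\frac{u^2}{d_2(s,t)^2},\frac{u}{d_\infty(s,t)}\Big)\Big)
$$
*for all $s,t$ and $u>0$. Then $\mathbb E\max_tW_t\le L(\gamma_2(T,d_2)+\gamma_1(T,d_\infty))$.*

*(b) Let $(Z_a)$ be finitely many independent bounded random functions on $T$. Let $(r_a)$ be i.i.d. uniform signs independent of them, and put $S=\mathbb E\max_t\sum_ar_aZ_a(t)$. Then there is a decomposition $Z_a=Z_a'+Z_a''$ with*
$$
\gamma_2(T,d_2)+\gamma_1(T,d_\infty)\le LS,\qquad\mathbb E\max_t\sum_a|Z_a''(t)|\le LS,
$$
*where $d_2(s,t)^2=\sum_a\mathbb E(Z_a'(s)-Z_a'(t))^2$ and $d_\infty(s,t)=\max_a\|Z_a'(s)-Z_a'(t)\|_\infty$.*

The first part of the decomposition will be controlled by Theorem 7, and the second by the Poisson coupling.

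**Theorem 15.** *There is a universal constant $C$ such that, for every matroid, all weights and every even convex $\varphi:\mathbb R^n\to\mathbb R$,*
$$
\mathbb E\,\varphi(\mathbf 1_B-\pi)\le\mathbb E\,\varphi\big(C(N-\pi)\big).
$$

*Proof.* Put $X=\mathbf 1_B-\pi$ and $Y=\sum_{l\le k}r_l(\delta_{J_l}-q)$, where the $r_l$ are independent uniform signs. A subscript $b=1,\dots,m$ denotes independent copies.

*Step 1: linear maxima.* We claim that there is a universal $C_0$ such that, for every $m$ and every finite nonempty $T\subset(\mathbb R^n)^m$,
$$
\mathbb E\max_{t\in T}\sum_bt_b\cdot X_b\le C_0\,\mathbb E\max_{t\in T}\sum_bt_b\cdot Y_b . \tag{15}
$$
The coordinates of $X$ and of $Y$ sum to zero, so we may assume that $q\cdot t_b=0$ for all $t$ and $b$. The expectation on the right is then the quantity $S$ of Theorem 14(b) for the functions $Z_{bl}(t)=t_b(J_{bl})$. Take their decomposition, and define vectors
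$$
f_{t,b}(i)=\frac1k\sum_{l=1}^k\mathbb E\big(Z_{bl}'(t)\mid J_{bl}=i\big),\qquad g_{t,b}=t_b-f_{t,b}.
$$
Then $g_{t,b}$ is given by the same formula with $Z''$ in place of $Z'$. Since $\pi=kq$, Jensen's inequality gives
$$
\sum_b\pi\cdot(f_{s,b}-f_{t,b})^2\le d_2(s,t)^2,\qquad|f_{s,b}-f_{t,b}|\le d_\infty(s,t), \tag{16}
$$
$$
\max_t\sum_b\pi\cdot|g_{t,b}|\le LS. \tag{17}
$$

For $h\in[-1,1]^n$, Theorem 7 gives
$$
\log\mathbb Ee^{h\cdot X}\le k\log(q\cdot e^h)-\pi\cdot h\le\pi\cdot(e^h-1-h)\le\pi\cdot h^2 .
$$
Similarly,
$$
\log\mathbb E\exp\sum_lr_lh(J_l)=k\log(q\cdot\cosh h)\le\pi\cdot h^2 .
$$
Let $W_t$ be either $\sum_bf_{t,b}\cdot X_b$ or $\sum_{b,l}r_{bl}f_{t,b}(J_{bl})$. By independence of the copies and (16),
$$
\log\mathbb Ee^{\lambda(W_s-W_t)}\le\lambda^2d_2(s,t)^2\qquad\text{whenever }|\lambda|\,d_\infty(s,t)\le1 .
$$
Chernoff's bound now verifies the hypothesis of Theorem 14(a). Therefore
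$$
\mathbb E\max_t\sum_bf_{t,b}\cdot X_b\le LS,\qquad\mathbb E\max_t\sum_{b,l}r_{bl}f_{t,b}(J_{bl})\le LS. \tag{18}
$$

Next, symmetrization and the contraction principle for random signs [6, Chapter 11] give
$$
\mathbb E\max_t\sum_b|g_{t,b}|\cdot N_b\le\max_t\sum_b\pi\cdot|g_{t,b}|+2\,\mathbb E\max_t\sum_{b,l}r_{bl}\,g_{t,b}(J_{bl}).
$$
The first term is at most $LS$ by (17). So is the second, by $g_{t,b}=t_b-f_{t,b}$, the definition of $S$, symmetry of the signs and (18).

Couple each pair $(B_b,N_b)$ as in Proposition 6(b), independently over $b$. Jensen's inequality then gives
$$
\mathbb E\max_t\sum_b|g_{t,b}|\cdot\mathbf 1_{B_b}\le6\,\mathbb E\max_t\sum_b|g_{t,b}|\cdot N_b\le LS. \tag{19}
$$
Finally,
$$
t_b\cdot X_b\le f_{t,b}\cdot X_b+|g_{t,b}|\cdot\mathbf 1_{B_b}+\pi\cdot|g_{t,b}| ,
$$
so (17), (18) and (19) prove (15).

*Step 2: convex functions.* We show that
$$
\mathbb E\varphi(X)\le\mathbb E\varphi(C_0Y)\qquad\text{for every convex }\varphi. \tag{20}
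$$
This step uses the tensorization idea of Liu [16], which van Handel [28] applied to sub-Gaussian vectors.

Since $X$ takes finitely many values, we may replace $\varphi$ by the maximum of supporting affine functions at those values. So assume $\varphi(z)=\max_a(\tau_a\cdot z+c_a)$, with $a$ ranging over a finite set. Let $a(z)$ be a maximizer and put $\bar c=\mathbb Ec_{a(X)}$. For $\eta>0$, let
$$
T=\Big\{(\tau_{a_1},\dots,\tau_{a_m}):\ \sum_bc_{a_b}\ge m(\bar c-\eta)\Big\}.
$$
This set is nonempty, and
$$
C_0\max_{t\in T}\sum_bt_b\cdot Y_b\le\sum_b\varphi(C_0Y_b)-m(\bar c-\eta).
$$
By the law of large numbers, $(\tau_{a(X_b)})_{b\le m}\in T$ with probability tending to one. All the sums $\sum_b\tau_{a_b}\cdot X_b$ are uniformly $O(m)$, so
$$
\mathbb E\max_{t\in T}\sum_bt_b\cdot X_b\ge m\big(\mathbb E\varphi(X)-\bar c\big)-o(m).
$$
Insert these two bounds in (15) and divide by $m$. Letting $m\to\infty$ and then $\eta\to0$ proves (20).

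*Step 3: removing the signs.* Let $\varphi$ be even and put $C=2C_0$. Given the signs, write $Y=Y_+-Y_-$, where $Y_\pm$ is the sum of $\delta_{J_l}-q$ over those $l$ with $r_l=\pm1$. Then
$$
\varphi(C_0Y)\le\tfrac12\varphi(CY_+)+\tfrac12\varphi(CY_-).
$$
For fixed signs, each of $Y_\pm$ is a conditional expectation of $N-\pi$. Jensen's inequality completes the proof. ∎

### 5.1. A Glivenko–Cantelli bound for all weights

For any class $\mathcal F$ of functions on $[n]$, Theorem 15 gives
$$
\mathbb E\sup_{f\in\mathcal F}|f(B)-\pi\cdot f|\le C\,\mathbb E\sup_{f\in\mathcal F}\Big|\sum_{l=1}^kf(J_l)-\pi\cdot f\Big|.
$$
The same holds, with the same $C$, in every $L^p$ norm with $p\ge1$ and every Orlicz norm. Maximal inequalities for i.i.d. empirical processes therefore apply to size-biased sampling. The following instance complements the Glivenko–Cantelli theorem of [22] with a rate of concentration that is uniform over all weights.

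**Corollary 16.** *Let $E_k$ be the empirical distribution function of the first $k$ terms $x(\sigma_1),\dots,x(\sigma_k)$ of the size-biased permutation of any finite positive sequence. Then for $t>0$,*
$$
\mathbb P\Big(\sup_y|E_k(y)-\mathbb EE_k(y)|\ge t\Big)\le3e^{-kt^2/C^2}.
$$

*Proof.* Put $\|z\|=k^{-1}\sup_y\big|\sum_{i:x(i)\le y}z(i)\big|$. The Dvoretzky–Kiefer–Wolfowitz inequality [18] gives $\mathbb P(\|N-\pi\|>t)\le2e^{-2kt^2}$, and hence $\mathbb E\exp(k\|N-\pi\|^2)\le3$. Apply Theorem 15 to $\varphi(z)=\exp(k\|z\|^2/C^2)$, and then use Markov's inequality. ∎

### 5.2. Historical notes on negative dependence and log-concavity

Chernoff bounds for dependent samples are usually derived from negative dependence. This fails for successive sampling [1], and Lyons, Peres and Schramm [17] showed that it fails for minimum spanning trees. Gupta [11] recently gave a universal bound on the positive correlation of two edges in such a tree.

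Matrix Chernoff bounds were proved by Harvey and Olver [12] for the random bases produced by pipage rounding. Kaufman, Kyng and Soldà [15] proved them, with different constants, for a class that includes homogeneous strongly Rayleigh laws.

Anari, Jain, Koehler, Pham and Vuong [2] showed that an inequality of the form (13) is equivalent to a property they call entropic independence. It holds whenever the generating polynomial is log-concave, in particular for the Lorentzian polynomials of Brändén and Huh [7]. Every quadratic form obtained by differentiating a Lorentzian polynomial has at most one positive eigenvalue. Successive sampling lies outside this class too.

**Example 17.** Take weights $1,1,2,2$ together with $m$ weights equal to $\eta$, and let $k=m+2$. The exponential representation gives
$$
\mathbb P(B=S)=\int_0^\infty Re^{-Rt}\prod_{i\in S}\big(1-e^{-x(i)t}\big)\,dt,\qquad R=x(S^c).
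$$
Suppose $S$ contains the $m$ light items. As $\eta\to0$ and then $m\to\infty$, this probability is $(1+o(1))\,\eta^mm!\,R^{-m}$.

Differentiate $\mathbb E\prod_{i\in B}z(i)$ once in each light variable, and set $z(1)=z(2)=s$ and $z(3)=z(4)=t$. Up to factors $1+o(1)$ in the coefficients, the result is a positive multiple of
$$
4^{-m}s^2+4\cdot3^{-m}st+2^{-m}t^2 .
$$
This form is positive definite for large $m$, since $9^{-m}=o(8^{-m})$.

## 6. Summary

The first $k$ terms of a size-biased permutation can be generated by adaptive draws whose laws sum to $\pi$ in conditional mean, given the sample. The same is true of the size-biased basis of any matroid. This yields comparisons with sampling with replacement for all weights.

The comparisons are exact for Laplace transforms, variances, matrix Chernoff bounds and convex functions of counts. For even convex functions of the whole centered sample they hold up to a universal dilation. We have not determined the best dilation constant, which is at least $4/3$, or whether evenness can be dropped.
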